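# Induced subdivisions of $K_{d+1}$ in graphs of girth eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all large $d$, minimum degree $d$ and girth at least $8$ force an induced subdivision of $K_{d+1}$. The best previous bound on the girth was $8\cdot10^6$. We also show that girth $6$ is not enough, and that girth $7$ forces an induced subdivision of $K_{(1-o(1))d}$.

## 1. Introduction

Bollobás and Thomason [2] and Komlós and Szemerédi [8] showed that average degree of order $h^2$ forces a subdivision of $K_h$. Forbidding short cycles lowers this threshold. Liu and Montgomery [14] proved that linear average degree suffices in $C_4$-free graphs. Mader [15] proved that minimum degree $d$ and large enough girth force a subdivision of $K_{d+1}$, and he asked whether girth $5$ suffices [16]. Kühn and Osthus showed that girth $27$ does [12], and that girth $15$ does when $d$ is large [11].

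A problem of Shi, recorded in [12], asks for an *induced* subdivision of $K_{d+1}$. Girão and Hunter [6] found one when the degree and the girth are both at least $10^8$. Kuang and Wang [10] then did so for every $d\ge3$ with girth $8\cdot10^6$. Hunter, Milojević, Morawski and Sudakov [7] proved that $C_{2k}$-free graphs ($k\geq3$) of average degree $\Omega_k(h\log^5h)$ contain an induced subdivision of $K_h$.

For large $d$, we determine the required girth to within one.

**Theorem 1.1.** *For all sufficiently large $d$, every graph with minimum degree at least $d$ and girth at least $8$ contains an induced subdivision of $K_{d+1}$.*

This also improves the bound $15$ for ordinary subdivisions. At girth $7$ we obtain the asymptotically best possible order, and at girth $6$ the conclusion of Theorem 1.1 fails.

**Theorem 1.2.** *For every $\eta>0$ and all sufficiently large $d$, every graph with minimum degree at least $d$ and girth at least $7$ contains an induced subdivision of $K_h$ for some $h\ge(1-\eta)d$.*

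**Proposition 1.3.** *For all sufficiently large $d$, there is a $d$-regular graph of girth at least $6$ with no induced subdivision of $K_{d+1}$.*

We do not decide whether Theorem 1.1 holds with girth $7$. We also do not compute how large $d$ must be, so for small $d$ the bound of [10] is not improved.

The proof passes to an expander in which most vertices keep degree $d$, and chooses the branch vertices at random at distance two from one vertex. Each required connection is a random path, which conflicts with a bounded number of the others on average. A colouring theorem of Anderson, Bernshteyn and Dhawan [1] then selects paths with no conflicts.

Several ideas come from earlier work. The expander is in the spirit of [8] and of the small-boundary subgraphs of [17]. Expanders and trees of depth three were used for induced subdivisions in [7]. Our random paths come from flow duality in the style of Leighton and Rao [13], which Korhonen and Lokshtanov [9] applied to induced minors. Lemmas 3.1 and 3.2 adapt the treatment of large degrees in [6]; see also [7].

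## 2. Preliminaries

Throughout, $\delta>0$ is a small absolute constant, $\varepsilon$ is small in terms of $\delta$ (and $\eta$), $K$ is large in terms of $\varepsilon$, and $d$ is large in terms of all of these. The notation $\lesssim$ hides a factor depending only on $\varepsilon$. In Section 4 the factor may also depend on $\delta$, $\eta$ and $K$.

We write $B_r(v)$ and $S_r(v)$ for the sets of vertices at distance at most $r$ and exactly $r$ from $v$, and $N[v]=B_1(v)$. Sets $X,Y$ are *adjacent* if there is an edge $xy$ with $x\in X$ and $y\in Y$. A connected set with at least two vertices is adjacent to every set that it meets.

The *atoms* of a distribution are the probabilities of its values. The *load* of a random vertex set $W$ is the function $g(z)=\mathbb P(z\in W)$. Put
$$g(X)=\sum_{z\in X}g(z),\qquad e(g,g')=\sum_z g(z)\,g'(N(z)),\qquad e(X,Y)=e(1_X,1_Y).$$
Independent random sets with loads $g,g'$ are adjacent with probability at most $e(g,g')$.

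We constantly use the following fact.

**(U)** *In a graph of girth at least $7$, two vertices are joined by at most one non-backtracking walk of length at most $3$.*

In particular, if the minimum degree is at least $k\ge2$, then there are at least $\deg(v)(k-1)^2$ vertices, for every vertex $v$.

**Theorem 2.1** ([2, 8]). *There is an absolute constant $M$ such that every graph of average degree at least $Mh^2$ contains a subdivision of $K_h$.*

The next statement is a standard case of the Lovász Local Lemma [4].

**Lemma 2.2.** *Let $W_i$ be finitely many independent random vertex sets. If $\sum_{j\ne i}\mathbb P(W_i,W_j\text{ are adjacent})\le1/8$ for every $i$, then some outcomes of the $W_i$ are pairwise non-adjacent.*

**Theorem 2.3** ([1]). *Fix $r$ and let $D$ be large. Let a $K_{r,r}$-free graph of maximum degree at most $D$ be partitioned into independent sets of size at least $2D/\log D$, such that the edges between any two parts form a matching. Then some independent set meets every part.*

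**Lemma 2.4.** *For every $M\ge2$ there is $c=c(M)>0$ with the following property. Let $\mu$ be a measure on a finite set $\Omega$ with $1/M\le\mu(\Omega)\le1$. Let $X_1,\dots,X_m$ be independent random subsets of $\Omega$ such that*

- (a) $\sum_k\mathbb E\mu(X_k)\le M$;
- (b) $\mu(X_k)\le\beta$ *always, for every $k$;*
- (c) $\mathbb P(P\in X_k)\le1-1/M$ *for all $P\in\Omega$ and all $k$.*

*Then $\mu(\Omega\setminus\bigcup_kX_k)\ge c$ with probability at least $1-e^{-c/\beta}$.*

*Proof.* Let $\Omega'$ consist of those $P$ with $\sum_k\mathbb P(P\in X_k)\le2M^2$, so that $\mu(\Omega')\ge1/(2M)$. Put $Z=\mu(\Omega'\setminus\bigcup_k X_k)$. Since $1-x\ge e^{-Mx}$ for $0\le x\le1-1/M$, we have $\mathbb EZ\ge2a$, where $a=e^{-2M^3}/(4M)$.

Reveal the $X_k$ in turn. The $k$th increment of the Doob martingale of $Z$ is $\mathbb E_{X_k}\nu(X_k)-\nu(X_k)$, for a measure $\nu\le\mu$ determined by the past. So the increments have size at most $\beta$, and their conditional variances sum to at most $\beta M$. Freedman's inequality [5] gives $\mathbb P(Z\le a)\le\exp(-a^2/(2\beta M+2\beta a/3))$. ∎

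Let $\theta=10^{-5}$ and $p=1/(1-\theta)$. For $s\ge1$, call a function $g$ on the vertices *$s$-diffuse* if
$$0\le g\le1/s\quad\text{and}\quad\|g\|_p\le s^{-\theta}.$$
Call $g$ *nearly $s$-diffuse* if $0\le g\lesssim g'$ for some $s$-diffuse $g'$. The $s$-diffuse functions form a convex set, which shrinks as $s$ grows. It contains every function of total mass at most $1$ with values in $[0,1/s]$. By Hölder's inequality, its members satisfy $g(X)\le|X|^\theta$.

The first bound below is essentially due to de Caen and Székely [3].

**Lemma 2.5.** *In a graph of girth at least $7$, all vertex sets $X,Y$ satisfy*
$$e(X,Y)\le4(|X||Y|)^{2/3}+4|X|+4|Y|.\tag{1}$$
*If also the maximum degree $\Delta$ is at most $d^{40}$, and $g,g'$ are $s$-diffuse and $s'$-diffuse respectively, then*
$$e(g,g')\lesssim(ss')^{-1/3}+d^{0.001}/\min\{s,s'\}.\tag{2}$$

*Proof.* Let $e=e(X,Y)$, and assume $e>4\max\{|X|,|Y|\}$. The bipartite graph between disjoint copies of $X$ and $Y$ has a non-empty subgraph with degrees at least $a=e/(2|X|)$ on the first side and $b=e/(2|Y|)$ on the second. By (U), $a^2b/4\le a(b-1)(a-1)\le|Y|$, which gives (1).

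Combining (1) with $e\le\Delta\min\{|X|,|Y|\}$ gives
$$e(X,Y)\le4(|X||Y|)^{2/3}+8\Delta^{2\theta}\big(|X|^{1-2\theta}|Y|^{2\theta}+|X|^{2\theta}|Y|^{1-2\theta}\big).$$
The set $X_i=\{2^{-i-1}/s<g\le2^{-i}/s\}$ has size at most $2^{(i+1)p}s$. Define $Y_j$ similarly from $g'$, and sum $2^{-i-j}e(X_i,Y_j)/(ss')$ over $i,j\ge0$. The geometric series converge because $2p/3$, $2\theta p$ and $(1-2\theta)p$ are less than $1$. This gives (2). ∎

## 3. An expander with a core of bounded degree

In this section $G$ has minimum degree at least $d$, girth at least $7$, and no induced subdivision of $K_{d+1}$. Passing to a minimal induced subgraph with minimum degree at least $d$, we assume that $G$ is $d$-degenerate. In particular, any $k$ vertices span at most $dk$ edges.

**Lemma 3.1.** *Let $B\subseteq V(G)$, and let $\mathcal P$ be a family of paths joining distinct pairs of non-adjacent vertices of $B$. Suppose that their interiors avoid $B$, are pairwise disjoint and non-adjacent, and each have at most $10d$ neighbours in $B$. Then $|\mathcal P|\le d^4|B|$.*

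*Consequently, for every set $Z$, at most $d^6|Z|$ vertices outside $Z$ have two or more neighbours in $Z$.*

*Proof.* Order $B$ so that each vertex has at most $d$ later neighbours. Sample each vertex of $B$ with probability $q=1/(20d)$, and let $B'$ be the independent set of sampled vertices with no sampled later neighbour. Keep a path if its ends lie in $B'$ and its interior has no other neighbour in $B'$. This has probability at least $q^2(1-q)^{12d}\ge q^2/3$.

If $|\mathcal P|>d^4|B|$, then for some outcome the kept paths define a graph on $B'$ with more than $d^3|B'|/60$ edges. By Theorem 2.1 it contains a subdivision of $K_{d+1}$. Replace each of its edges by a shortest path within the vertex set of the corresponding member of $\mathcal P$. This gives an induced subdivision in $G$, a contradiction.

For the second statement, let $A$ be the set in question. By degeneracy, at most $|Z|$ of its vertices have more than $10d$ neighbours in $Z$. The others contain an independent set of size at least $(|A|-|Z|)/(d+1)$. Each of its vertices is the middle of a path of length two with ends in $Z$. By the girth condition, the first statement applies to these paths. ∎

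**Lemma 3.2.** *Let $B$ be the set of vertices of degree greater than $d^{40}$. At most $\varepsilon|G|/2$ vertices outside $B$ have a neighbour in $B$.*

*Proof.* Suppose not, and put $n=|G|$. We have $|B|\le2n/d^{39}$. The set $A$ of vertices outside $B$ with two or more neighbours in $B$ has size at most $d^6|B|$. So at least $\varepsilon n/3$ vertices outside $B$ have exactly one neighbour in $B$. Call them *coloured*, with that neighbour as their colour.

Let $r=\lceil\varepsilon d/20\rceil$. A *region* is a tree in $G-(A\cup B)$ whose root has $r$ children, each having $r$ children of its own, with all $r^2$ grandchildren coloured. Take a maximal family of disjoint regions.

Suppose it has at most $d^{20}|B|$ members. Their union $Z$ with $A\cup B$ has size at most $d^{23}|B|$. By Lemma 3.1, at least $\varepsilon n/4$ coloured vertices have degree at least $d-1$ in $G-Z$. So $G-Z$ has at least $\varepsilon(d-1)n/8$ edges with a coloured end. Placing each coloured vertex on the first side with probability $1/2$, we find a bipartite graph containing half of these edges whose first side is entirely coloured. It has a subgraph of minimum degree at least $r+1$, and hence contains another region. This contradicts maximality.

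So there are more than $d^{20}|B|$ disjoint regions. Each has at most $d^2$ vertices, so by degeneracy and Turán's theorem at least $d^{16}|B|$ of them are pairwise non-adjacent. Within a region all colours are distinct, by the girth condition.

Put each vertex of $B$ into $B'$ with probability $1/2$. Call a grandchild *usable* if its colour lies in $B'$ and neither its parent nor the root has a neighbour in $B'$. This has probability at least $1/8$. So each region has at least $r^2/16$ usable grandchildren with probability at least $1/15$. Fix $B'$ for which at least $d^{15}|B|$ of our regions do.

By (1) and Turán's theorem, any $k$ vertices contain an independent set of size $\Omega(k^{2/3})$. So each such region $R$ has an independent set $\Gamma(R)$ of $d+1$ colours of usable grandchildren. Any two members of $\Gamma(R)$ are joined by a path through $R$ whose interior has no other neighbour in $B'$.

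Go through these regions in turn, assigning to each $R$ a pair from $\Gamma(R)$ not assigned before. If this is always possible, the corresponding paths contradict Lemma 3.1 for $B'$. Otherwise all pairs in some $\Gamma(R)$ have been assigned to distinct regions, and their paths give an induced subdivision of $K_{d+1}$. ∎

Put $s_0=d^3/200$ and $\psi(m)=\min\{1,(s_0/m)^{\theta/100}\}$. A *separation* of a graph is a pair of sets $(X,Y)$ covering its vertices, with no edge between $X\setminus Y$ and $Y\setminus X$.

**Lemma 3.3.** *$G$ has a non-empty induced subgraph $H$ of maximum degree at most $d^{40}$, in which at most $2\varepsilon|H|$ vertices have degree less than $d$, and in which every separation $(X,Y)$ with $m=\min\{|X|,|Y|\}\ge1$ satisfies*
$$|X\cap Y|\gtrsim m\psi(m).$$

*Proof.* Let $b(F)$ count the vertices of degree less than $d$ in a graph $F$. With $B$ as in Lemma 3.2, we have $b(G-B)\le\varepsilon|G-B|$. Take a minimal non-empty induced subgraph $H$ of $G-B$ with $b(H)\le\varepsilon(1+\psi(n))n$, where $n=|H|$. It has a subgraph of minimum degree at least $0.45d$, so $n\ge2s_0$.

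Let $m=|X|\le|Y|$. The claim is clear if $m>2n/3$ or $Y=V(H)$. Otherwise minimality gives
$$\varepsilon(1+\psi(m))m+\varepsilon(1+\psi(n))|Y|<b(H[X])+b(H[Y])\le\varepsilon(1+\psi(n))n+2|X\cap Y|.$$
Hence $2|X\cap Y|\ge\varepsilon(\psi(m)-\psi(n))m\gtrsim m\psi(m)$. ∎

From now on we work in this connected graph $H$, and write $V=V(H)$ and $n=|V|$.

**Lemma 3.4.** *Let $s\ge s_0$, and let $\alpha$ be a distribution on $V$ with atoms at most $1/s$. There is a random path whose first vertex has law $\alpha$, whose last vertex is uniform on $V$, and whose load is nearly $s^*$-diffuse, where $s^*=s^{0.99}s_0^{0.01}$.*

*Proof.* Let $\pi$ be the uniform distribution; its atoms are also at most $1/s$. The loads of random paths with these end laws form a compact convex set $\mathcal F$. By the minimax theorem, it suffices to show for each $f:V\to[0,\infty)$ that $\min_{g\in\mathcal F}\langle f,g\rangle\lesssim\langle f,g'\rangle$ for some nearly $s^*$-diffuse $g'$.

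Let $c(x,z)$ be the least $f$-weight of a path from $x$ to $z$, counting both ends. The minimum above is the optimal cost of transporting $\alpha$ to $\pi$. By linear programming duality it equals $\langle\pi,b\rangle-\langle\alpha,a\rangle$ for some functions with $b(z)-a(x)\le c(x,z)$.

Put $\phi^+(z)=\min_x(a(x)+c(x,z))$ and $\phi^-=\phi^+-f$. Then $\phi^+\ge b$ and $\phi^-\le a$, and $\phi^-(z)\le\phi^+(y)$ for every edge $yz$. So for each real $\rho$, the sets $X_\rho=\{\phi^-\le\rho\}$ and $Y_\rho=\{\phi^+\ge\rho\}$ form a separation. With $m_\rho=\min\{|X_\rho|,|Y_\rho|\}$, the cost is at most
$$\int\big(\alpha(X_\rho)+\pi(Y_\rho)-1\big)\,d\rho\le\int\min\{1,m_\rho/s\}\,d\rho.$$

For $j\ge0$ let $k_j=2^js$, and let $T_j$ be the union of the sets $X_\rho\cap Y_\rho$ with $m_\rho\le k_j$. The $X_\rho$ are nested, as are the $Y_\rho$, so $|T_j|\le2k_j$. If $j$ is least with $m_\rho\le k_j$, then Lemma 3.3 gives
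$$\min\{1,m_\rho/s\}\lesssim\frac{|X_\rho\cap Y_\rho|}{k_j\psi(k_j)}.$$
A vertex $y$ lies in $X_\rho\cap Y_\rho$ for an interval of length $f(y)$. So the cost is $\lesssim\langle f,g'\rangle$, where $g'=\sum_j1_{T_j}/(k_j\psi(k_j))$. Finally, summing geometric series gives $\|g'\|_\infty\lesssim1/(s\psi(s))\le1/s^*$ and $\|g'\|_p\lesssim s^{-\theta}/\psi(s)=(s^*)^{-\theta}$. ∎

Next we show that vertices of large degree cannot be common, since they would serve as branch vertices.

**Lemma 3.5.** *Let $J\subseteq H$ have minimum degree at least $\varepsilon d/4$. Let $Z\subseteq V(J)$ consist of vertices of $J$-degree at least $D$, all of whose $J$-neighbours have degree at most $Kd$ in $H$. Put $\operatorname{vol}=\sum_{z\in Z}\deg_J(z)$. Then neither of the following holds:*

1. $D=\varepsilon Kd/8$ *and* $\operatorname{vol}\ge\varepsilon dn/2$;
2. $D=d^{1.6}$ *and* $\operatorname{vol}\ge\varepsilon n$.

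*Proof.* Suppose one of them holds, and let $L=D/d$. Choose $x_0\in Z$ with probability proportional to its $J$-degree, and take a non-backtracking random walk $x_0x_1x_2x_3$ in $J$. Given $x_0$, the atoms of $x_r$ are $\lesssim1/(Dd^{r-1})$ for $r=1,2,3$, by (U). For each value of $x_0$, use Lemma 3.4 to continue from $x_3$ along a random path, the *tail*, with nearly $L^{0.99}d^3$-diffuse load. Let $Q$ consist of $x_1$, $x_2$ and the tail.

All degrees in $J$ are $\lesssim n/d^2$, so $x_0$ has atoms $\lesssim d^{-2}$. The unconditional atoms of $x_1$ and $x_2$ are $\lesssim1/s_1$, where $s_1=d^3$ in the first case and $s_1=d^{2.55}$ in the second. In the first case this holds because each step uses any given directed edge with probability at most $1/\operatorname{vol}$. In the second, $x_2$ has atoms $\lesssim1/(Dd)$, while $x_1$ has atoms at most $Kd/\operatorname{vol}$ and $n\gtrsim Dd^2$.

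Take an independent copy, denoted by primes. By (U), $\mathbb P(x_2'\in N(z))\lesssim1/s_1+1/(Dd)$ for every $z$, and $\mathbb P(x_1'\in N(x_1))\lesssim1/s_1+1/D^2$. The terms $1/s_1$ account for backtracking. Bounding the pairs that involve a tail by (2), we get
$$\mathbb P(Q,Q'\text{ are adjacent})\lesssim L^{-0.05}d^{-2}.$$
Also by (2), $x_0$ is adjacent to $Q'$ with probability $\lesssim d^{-3/2}$, and $x_0\in N[x_0']$ with probability $\lesssim d^{-4/3}$.

Now instead let $Q,Q'$ be independent given a common value of $x_0$. Then $x_1$ is not adjacent to $x_1'$, and it is adjacent to $x_2'$ only if $x_1=x_1'$. It is adjacent to the other tail with probability $\lesssim K/d^2$. The remaining parts have nearly $d^2$-diffuse loads. So in this case
$$\mathbb P(Q,Q'\text{ are adjacent})\lesssim1/D+d^{-4/3}.\tag{3}$$

Sample $v_1,\dots,v_{2d+2}$ independently as $x_0$. Given these, let $Q_k$ be independent, with the law of $Q$ given $x_0=v_k$. Define
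$$Y_k=\sum_{l\ne k}\Big(1_{v_k\in N[v_l]}+\mathbb P(Q_k\text{ is adjacent to }v_l)+d\,\mathbb P(Q_k,Q_l\text{ are adjacent})\Big).$$
Then $\mathbb EY_k\lesssim L^{-0.05}+d^{-1/3}$. Since $K$ is large, we can fix an outcome and retain $d+1$ indices with $Y_k\le0.01$. Their vertices are distinct and non-adjacent.

Independently for each retained pair $kl$, let $W_{kl}$ be the union of copies of $Q_k$ and $Q_l$, coupled to have the same last vertex. Condition $W_{kl}$ on being adjacent to no other retained $v_j$, an event of probability at least $0.98$. By (3) and the bound on the $Y_k$, Lemma 2.2 gives pairwise non-adjacent outcomes. None of them contains a retained $v_j$, since every $W_{jl}$ contains a neighbour of $v_j$. Shortest $v_k$–$v_l$ paths through the sets $W_{kl}$ now form an induced subdivision of $K_{d+1}$, a contradiction. ∎

**Corollary 3.6.** *There is a set $C\subseteq V$, the* core*, such that:*

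1. *every vertex of $C$ has degree at most $Kd$ and has at least $d/4$ neighbours in $C$;*
2. $|V\setminus C|\le7\varepsilon n$ *and* $e(C,V\setminus C)\le3\varepsilon dn$;
3. *all but at most $2\varepsilon n$ vertices $v\in C$ satisfy $|B_2(v)|\le d^{2.7}$.*

*Proof.* Let $B$ now be the set of vertices of degree greater than $Kd$ in $H$, so $|B|\le\varepsilon n$. Suppose $e(B,V\setminus B)\ge\varepsilon dn$. In the bipartite graph between these sets, repeatedly delete vertices outside $B$ of current degree below $\varepsilon d/4$, and vertices $b\in B$ of current degree below $\varepsilon\deg_H(b)/8$. At most $\varepsilon dn/2$ edges are lost, and what remains contradicts the first case of Lemma 3.5.

Hence $e(B,V\setminus B)<\varepsilon dn$. From $H-B$ repeatedly delete vertices of current degree below $d/4$. Let $R$ be the deleted set and $C$ the rest. At most $d|R|/4$ edges of $H-B$ meet $R$, so
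$$d|R|-3\varepsilon dn\le\sum_{v\in R}\deg_{H-B}(v)\le d|R|/2.$$
Thus $|R|\le6\varepsilon n$, and the first two properties follow.

Let $Z$ be the set of vertices with at least $d^{1.6}$ neighbours in $C$. Applying the second case of Lemma 3.5 to $H[C]$ together with the edges from $Z$ to $C$ gives $e(Z,C)<\varepsilon n$. Also $\sum_{v\in C}\sum_{u\in N(v)\setminus Z}\deg(u)\le2d^{2.6}n$. Markov's inequality gives the third property. ∎

## 4. Main proofs

### 4.1. Key proposition

We keep $H$ and $C$ from Section 3. The following lemma replaces the local lemma when the expected number of conflicts is a large constant.

**Lemma 4.1.** *Fix $M\ge1$ and let $d$ be large. Let $W_i$, $i\in I$, be at most $d^2$ independent random subsets of $V$, with loads $g_i$. Suppose that for every $i$:*

- (i) $\|g_i\|_p\le M$;
- (ii) $\sum_{j\ne i}\mathbb P(W_i,W_j\text{ are adjacent})\le M$;
- (iii) $g_j(N(z))\le d^{-0.05}$ *whenever $j\ne i$ and $g_i(z)>0$;*
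- (iv) $\sum_jg_j(z)\le d^{-0.05}$ *for all $z$.*

*Then some outcomes of the $W_i$ are pairwise non-adjacent.*

*Proof.* Put $g=\sum_jg_j$, $\Psi(z)=g(z)+g(N(z))$ and $\tau=p-1$. Then $\|\Psi\|_p\le d^{43}$, so Hölder's inequality gives $\mathbb E\sum_{z\in W_i}\Psi(z)^\tau\le Md^{43\tau}$. By Markov's inequality, with probability at least $1/2$ the outcome $P$ of $W_i$ satisfies
$$\sum_{z\in P}\Psi(z)^\tau\le d^{0.001}\quad\text{and}\quad\sum_{j\ne i}\mathbb P(W_j\text{ is adjacent to }P)\le4M.$$
Let $\mu_i$ be the law of $W_i$ conditioned on this event. Regard the supports as disjoint, and put $\mu=\sum_i\mu_i$. Let $\Gamma(P)$ be the set of outcomes adjacent to $P$ whose index differs from that of $P$. Then
$$\mu(\Gamma(P))\le8M,\qquad\mu_j(\Gamma(P))\le2d^{-0.05(1-\tau)}\sum_{z\in P}\Psi(z)^\tau\le d^{-0.04}.\tag{4}$$

Let $h_P(z)=\mu\{Q\in\Gamma(P):z\in Q\}$. We have $h_P\le2g\le2d^{-0.05}$ and $\|h_P\|_p^p\le\sum_zh_P(z)(2\Psi(z))^\tau\le16Md^{0.001}$. So $d^{-0.002}h_P$ is $d^{0.05}$-diffuse, and (2) yields
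$$e(h_P,h_{P'})\le d^{-0.02}\quad\text{for all }P,P'.\tag{5}$$

Take $k=\lceil\log^2d\rceil$ independent samples from each $\mu_i$. They form the parts of a graph, in which samples from different parts are joined when they are adjacent in $H$. A *fork* is a sample, its *apex*, together with two of its neighbours from a single part. Put $r=200$. With high probability, all of the following hold.

- The maximum degree is at most $16Mk$. This follows from (4) and Chernoff's bound.
- There is no $K_{r,r}$. Such a graph contains an edge $PP'$ and $r-1$ further disjoint edges $QQ'$ with $Q\in\Gamma(P)$ and $Q'\in\Gamma(P')$. By (4) and (5), the expected number of these configurations is at most $8Md^2k^2(k^2d^{-0.02})^{r-1}=o(1)$.
- No sample has $r$ neighbours in one part. The expected number of violations is at most $8Md^2k^{r+1}d^{-0.04(r-1)}=o(1)$.
- No part contains the apexes of $r$ disjoint forks. The expected number of violations is at most $d^2(8Mk^3d^{-0.04})^r=o(1)$.

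Fix such a graph. For a given part, take a maximal family of disjoint forks with apexes in it. Every fork with apex in that part meets this family, so the part contains at most $r+2r^2$ apexes. Delete all apexes. Each part retains at least $k/2$ samples, and the edges between any two parts now form a matching. Theorem 2.3 with $D=\lceil16Mk\rceil$ completes the proof. ∎

A *terminal* is a vertex $t$ equipped with a distribution $\lambda_t$ on $N(t)\cap C$ and a number $\omega_t\le d^{-0.1}$ bounding its atoms. Every $t\in C$ is a terminal, with $\lambda_t$ uniform and $\omega_t=4/d$.

The *route* from a terminal $t=y_0$ is the following random set. Choose $y_1$ according to $\lambda_t$, and continue with a non-backtracking random walk $y_2,y_3,y_4$ in $C$. Each of these three steps has conditional atoms at most $5/d$. By (U), the atoms of $y_4$ are at most $1/s_0$, so we may continue from $y_4$ along a path given by Lemma 3.4. This path is the *tail*, and its load is nearly $d^3$-diffuse. The set $\{y_1,y_2,y_3\}$ is the *head*, and the route is the union of head and tail.

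For terminals $t,t'$, let $W_{tt'}$ be the union of their routes, coupled to have the same last vertex. This set is connected and contains neighbours of both $t$ and $t'$. The route from $t$ has three properties.

**(R1)** *The head is adjacent to a given $z\ne t$ with probability $\lesssim d^{-0.1}$.* Indeed, unless $y_{r-1}=z$, at most one choice of $y_r$ is adjacent to $z$.

**(R2)** *The tail meets a set $X$ with probability $\lesssim|X|/d^3$.* In particular, it is adjacent to a given vertex of $C$ with probability $\lesssim d^{-2}$.

**(R3)** *If $v\in C\setminus\{t\}$ and $|B_2(v)|\le d^{2.7}$, then the route is adjacent to $N[v]\setminus\{t\}$ with probability $\lesssim d^{-0.1}$.* For the tail, use (R2). If $y_r$ is the first head vertex adjacent to this set, then $y_{r-1}$ lies outside the set. The edge $y_{r-1}y_r$ therefore begins a non-backtracking walk of length at most $3$ to $v$. By (U), at most one choice of $y_r$ does this.

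Whenever $\lambda_t$ and $\lambda_u$ are defined, put $\xi(t,u)=\lambda_t(y)\lambda_u(y')$ if there is a path $tyy'u$, and $\xi(t,u)=0$ otherwise. Such a path is unique, and $\xi(t,u)\le\omega_t\omega_u$.

**Proposition 4.2.** *Let $U\subseteq F\subseteq V$, where $U$ is a set of at most $2d^2$ terminals, partitioned into pairs. Suppose that every vertex of $U$ has a neighbour in $F\setminus U$. For a pair $tt'$, call an outcome of $W_{tt'}$* clean *if it is not adjacent to $F\setminus\{t,t'\}$. Suppose that*

1. $\sum_{t\in U}\omega_t\lesssim d$;
2. $\sum_{u\in U}\xi(t,u)\lesssim1$ *for every $t\in U$;*
3. *for every pair $tt'$, the set $W_{tt'}$ is clean with probability $\gtrsim1$.*

*Then there are clean outcomes, one for each pair, which are pairwise non-adjacent.*

*Proof.* Note that clean outcomes are disjoint from $F$. Call a vertex $z$ *heavy* if the load $g$ of some tail from $U$ satisfies $g(N(z))>d^{-0.1}$. For a fixed tail, apply (2) to $g$ and the uniform distribution on the set of such $z$. This shows that there are $\lesssim d^{0.101}$ of them. So there are at most $d^{2.2}$ heavy vertices in all, and by (R2) none lies in $C$. Again by (R2), each $W_{tt'}$ avoids them with probability $1-o(1)$.

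Take the $W_{tt'}$ independently, each conditioned on being clean and avoiding heavy vertices. The conditioning multiplies probabilities by a bounded factor. We check the hypotheses of Lemma 4.1. Condition (i) is immediate, and (iii) follows from (R1) and the absence of heavy vertices.

For (iv), the tails contribute $\lesssim1/d$ in total. For the heads, put
$$\Lambda_r(z)=\sum_{t\in U}\mathbb P(y_r=z\text{ and }y_1\text{ has at most two neighbours in }U),$$
where the summand refers to the route from $t$. Clean outcomes satisfy the condition on $y_1$. We have $\Lambda_1\le2d^{-0.1}$, and $\max\Lambda_{r+1}\le5K\max\Lambda_r$ since core vertices have degree at most $Kd$. This gives (iv).

For (ii), fix $t\in U$ and let $u\in U$ belong to another pair. Consider independent routes from $t$ and $u$, with heads $y_1y_2y_3$ and $y_1'y_2'y_3'$, and put $y_0'=u$. By (2) and (R2), an adjacency involving a tail has probability $\lesssim d^{-2}$.

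Suppose the heads are adjacent and both belong to clean outcomes. Choose an edge $y_ry_s'$ with $r+s$ minimal. By minimality and cleanness, the walk $ty_1\dots y_ry_s'\dots y_1'u$ is non-backtracking. We bound the probability of such a walk using (U).

- If $r=s=1$, the probability is $\xi(t,u)$.
- If $r\ge2$ and $s=1$, then $y_{r-1}$ and $u$ determine $y_r$ and $y_1'$. The probability is $\lesssim\omega_u/d$.
- If $s\ge2$, then $y_r$ and $y_{s-2}'$ determine $y_{s-1}'$ and $y_s'$. The probability is $\lesssim(\omega_u+1/d)/d$.

By our hypotheses, the sum of all these bounds over $u$ is $\lesssim1$. So (ii) holds, and Lemma 4.1 applies. ∎

### 4.2. Proof of Theorem 1.1

Suppose that the theorem fails. Then Section 3 gives $H$ and $C$, and now $H$ has girth at least $8$.

A branch vertex may need all its neighbours, including those outside $C$. We first choose distributions for such neighbours. For $x:V\to[0,1]$ supported on $C$, put
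$$\omega_u=\frac2{1+x(N(u))}\quad(u\notin C),\qquad\sigma_y=\sum_{u\in N(y)\setminus C}\omega_u\quad(y\in C).$$
By Brouwer's fixed point theorem, we can choose $x$ with $x(y)=\min\{1,\delta/\sigma_y\}$ for all $y\in C$, where $\delta/0=\infty$. Thus $x(y)\sigma_y\le\delta$, with equality when $x(y)<1$. Since $\sum_yx(y)\sigma_y\le2|V\setminus C|$, at most $14\varepsilon n/\delta$ core vertices have $x(y)<1$.

Call $v\in C$ *good* if $\deg(v)\ge d$, $|B_2(v)|\le d^{2.7}$ and $x(v)=1$. At least $n/2$ vertices are good. If $u\notin C$ has a good neighbour, then $x(N(u))\ge1$, and we set $\lambda_u(y)=x(y)/x(N(u))\le x(y)\omega_u$ for $y\in N(u)$. Call such a vertex $u$ *low* if $\omega_u>d^{-0.1}$; otherwise it is a terminal. For every good $v$ and every $y\in C$,
$$\sum_{u\in N(v)\setminus C}\omega_u\le\delta,\qquad\sum_{u\in N(v)}\omega_u\lesssim1,\qquad\sum_u\lambda_u(y)\lesssim1.\tag{6}$$

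**Step 1: choosing the branch vertices.** At most $dn/50$ edges join a good vertex to a vertex with fewer than $d/50$ good neighbours. So some good vertex $w$ has neighbours $a_1,\dots,a_m$, where $m=\lceil0.6d\rceil$, such that each $a_k$ has a set $V_k$ of at least $d/100$ good neighbours other than $w$.

Independently for each $k$, choose a uniformly random pair $v_k,v_k'\in V_k$, and call these vertices *centres*. Put
$$F_k=N[v_k]\cup N[v_k'],\qquad F^*=\bigcup_kF_k.$$
Since the girth is at least $8$, the set $B_3(w)$ induces a tree. Hence the $F_k$ induce disjoint, non-adjacent trees. Call the vertices of $F^*\cap S_3(w)$ *leaves*.

Any given vertex is a centre or a leaf with probability at most $200/d$. By (U), a vertex $z\notin B_2(w)$ is within distance $2$ of at most one member of $V_k$. So
$$\mathbb P(z\text{ is adjacent to }F_k)\le200/d\qquad(z\notin B_2(w)).\tag{7}$$
Let $\mathcal T$ be the set of terminals in $S_3(w)\cup S_4(w)$. Note that $|\mathcal T|\le|B_4(w)|\le d^{161}$.

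**Claim 4.3.** *With high probability, the following hold for all distinct $t,t'\in\mathcal T$. The set $W_{tt'}$ is non-adjacent to $F^*\setminus\{t,t'\}$ with probability $\gtrsim1$, and $\sum_{u\text{ a leaf}}\xi(t,u)\lesssim1$.*

*Proof.* Fix $t,t'$, and let $\mu$ be the law of $W_{tt'}$. Let $\Omega$ be the set of outcomes that avoid $B_2(w)$ and have at most $\sqrt d$ vertices in $B_4(w)$. By (R3) with $v=w$, and since $\mathbb E|W_{tt'}\cap B_4(w)|\lesssim d^{161\theta}$, we have $\mu(\Omega)\ge1/2$.

Apply Lemma 2.4, with $X_k$ the set of outcomes in $\Omega$ adjacent to $F_k\setminus\{t,t'\}$. Condition (b) holds with $\beta\lesssim d^{-0.1}$ by (R3). Condition (c) follows from (7), since only vertices of $B_4(w)$ can be adjacent to $F_k$.

For (a), the six head vertices contribute $\lesssim1$ by (7). No outcome in $\Omega$ is adjacent to any $a_k$. So a tail with load $g$ contributes at most $e(g,f)$, where $f$ is the load of the set of centres and leaves. As $f\le200/d$ and $f(V)\lesssim d^2$, the function $f/d^2$ is nearly $d^3$-diffuse. Hence $e(g,f)\lesssim1$ by (2).

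The sum $\sum_{u\text{ a leaf}}\xi(t,u)$ splits into $m$ independent terms, each $\lesssim\omega_t\le d^{-0.1}$ by (6). Again by (6), its mean is at most
$$\frac{200}d\sum_y\lambda_t(y)\sum_{y'\in N(y)}\sum_u\lambda_u(y')\lesssim1.$$
So Chernoff's bound applies. Both statements fail with probability $\exp(-\Omega(d^{0.1}))$, and a union bound finishes the proof. ∎

**Step 2: extending the low leaves.** By (6), there are at most $2d^{1.1}$ low leaves. Let $u$ be a low leaf adjacent to a centre $v\in F_k$. Every $y\in N(u)\setminus\{v\}$ lies in $S_4(w)$ and has no neighbour in $F_k$ except $u$. Call $y$ *free* if it is not adjacent to $F^*\setminus\{u\}$.

Condition on $F_k$. Apply Lemma 2.4 to $\lambda_u$ on $N(u)\setminus\{v\}$, where $X_l$ consists of the vertices adjacent to $F_l$, for $l\ne k$. By (7) and (U), we may take $M=200$ and $\beta=2\omega_u$. Let $c_0=c(200)$, an absolute constant. The free vertices then have $\lambda_u$-measure at least $c_0$, except with probability at most $e^{-c_0/(2\omega_u)}\le4\omega_u^2/c_0^2$.

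Call $k$ *spoiled* if this fails for some low leaf in $F_k$. By (6), this has probability at most $8\delta^2/c_0^2\le10^{-3}$.

Let $\Sigma$ be the sum of $\xi(u,u')$ over pairs of low leaves. Pairs within one $F_k$ contribute nothing, because the girth is at least $8$. So $\mathbb E\Sigma\le e(f,f)$, where $f=\sum_{u\text{ low}}\mathbb P(u\text{ is a leaf})\lambda_u$. We have $f(V)\le2d^{1.1}$, and $f\lesssim1/d$ by (6). Thus $f/d^{1.1}$ is nearly $d^{2.1}$-diffuse, and (2) gives $\mathbb E\Sigma\lesssim d^{0.8}$.

Fix the centres so that the conclusion of Claim 4.3 holds, at most $m/100$ indices are spoiled, and $\Sigma\le d^{0.85}$. For each low leaf $u$ with an unspoiled index, independently choose $u^+$ from $\lambda_u$ conditioned on being free. The vertices $u^+$ are distinct members of $C\cap\mathcal T$. The expected number of adjacent pairs among them is at most $\Sigma/c_0^2$. Let $F$ consist of $F^*$ and all the vertices $u^+$.

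**Claim 4.4.** *With high probability, for all distinct $t,t'\in\mathcal T$, the set $W_{tt'}$ is non-adjacent to $F\setminus\{t,t'\}$ with probability $\gtrsim1$.*

*Proof.* Let $\Omega$ be the set of outcomes of $W_{tt'}$ which are non-adjacent to $F^*\setminus\{t,t'\}$, and whose tails are adjacent to at most $1/4$ of the vertices $u^+$ in expectation, this being an expected count over the choice of the $u^+$. By (R2) and Markov's inequality, the second requirement excludes measure $\lesssim d^{-0.9}$. So $\Omega$ has measure $\gtrsim1$ by Claim 4.3.

Let $X_u$ consist of the outcomes in $\Omega$ adjacent to $u^+$, except that $X_u=\varnothing$ when $u^+\in\{t,t'\}$. We check the hypotheses of Lemma 2.4. Condition (b) holds with $\beta\lesssim d^{-0.1}$ by (R1) and (R2). Each head vertex has at most one common neighbour with $u$, so the probability in (c) is at most $6\delta/c_0+1/4\le1/2$.

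For (a), the tails contribute at most $1/4$. In the route from $t$, the vertex $y_1$ contributes at most $\sum_u\xi(t,u)/c_0\lesssim1$. For $r=2,3$, outcomes in $\Omega$ have $y_{r-1}\ne u^+$, since they are not adjacent to $u$. An edge $y_ru^+$ therefore gives a non-backtracking walk $y_{r-1}y_ru^+u$, which has probability $\lesssim\omega_u/d$ by (U). These terms sum to $\lesssim1$ by (6). The route from $t'$ is treated in the same way.

Lemma 2.4 and a union bound over $t,t'$ finish the proof. ∎

**Step 3: connecting.** Fix the $u^+$ so that the conclusion of Claim 4.4 holds and at most $d^{0.9}$ pairs of them are adjacent. Discard the spoiled indices and the indices involved in these pairs. More than $0.55d$ indices remain, and we keep $\lceil(d+1)/2\rceil$ of them.

A *leg* of a centre $v$ is an edge $vu$ to a leaf that is not low, or a path $vuu^+$ through a low leaf. Its last vertex, its *tip*, lies in $\mathcal T$. Every kept centre has at least $d-1$ legs. The kept paths $v_ka_kv_k'$ and their legs form an induced forest.

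If $d$ is odd, take all $d+1$ kept centres as branch vertices. If $d$ is even, take all but one, say $v_k'$, and give $v_k$ one more leg, consisting of $v_ka_kv_k'$ followed by a leg of $v_k'$. Two branch vertices with the same index are already joined through their common neighbour. To every other pair of branch vertices assign one leg of each, using no leg twice, and pair the two tips. Let $U$ be the set of these tips.

The first hypothesis of Proposition 4.2 follows from (6). The second follows from Claim 4.3, since the vertices $u^+$ add at most $2d^{1.1}\cdot d^{-0.1}\cdot4/d=8$ to each sum. The third is Claim 4.4. So there are clean, pairwise non-adjacent outcomes $W_{tt'}$.

Join each pair of tips by a shortest path through its set. Together with the paths $v_ka_kv_k'$ and the assigned legs, these paths form an induced subdivision of $K_{d+1}$. This contradiction proves Theorem 1.1. ∎

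### 4.3. Proof of Theorem 1.2

Assume $\eta<1/10$. By rescaling $\eta$, it suffices to find an induced subdivision of $K_h$ with $h=\lceil(1-3\eta)d\rceil$. We may assume that there is no induced subdivision of $K_{d+1}$, so Section 3 applies.

Call $v\in C$ *full* if it has at least $(1-\eta)d$ neighbours in $C$. By Lemma 3.3 and Corollary 3.6, at most $5\varepsilon n/\eta$ core vertices are not full. They send at most $5\varepsilon dn/\eta$ edges into $C$. So some full vertex $w$ with $|B_2(w)|\le d^{2.7}$ has at least $(1-2\eta)d$ full neighbours. Take $h$ of these as centres.

For each centre take $\lfloor(1-\eta)d\rfloor-1$ neighbours in $C\setminus\{w\}$, and let $T\subseteq S_2(w)$ be the set of all these vertices. Keep each vertex of $T$ independently with probability $1-\eta$. Let $F$ consist of the centres and the kept vertices. Then $F$ induces disjoint stars, and with high probability each has at least $h-1$ leaves.

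Fix distinct $t,t'\in T$, and let $\Omega$ be the set of outcomes of $W_{tt'}$ that avoid $B_2(w)$. By (R3), it has measure at least $1/2$. Its members are adjacent to no centre. For $u\in T\setminus\{t,t'\}$, let $X_u$ consist of the members adjacent to $u$ if $u$ is kept, and be empty otherwise.

In Lemma 2.4, condition (c) holds once $M\geq1/\eta$, and (b) holds with $\beta\lesssim d^{-0.1}$ by (R1) and (R2). For (a), each head vertex has at most one neighbour in $T$ by (U), and the tails contribute $\lesssim|T|/d^2\le1$. Hence, with high probability, every $W_{tt'}$ is non-adjacent to $F\setminus\{t,t'\}$ with probability $\gtrsim1$.

Fix such an $F$. Assign to each pair of centres one leaf of each, using no leaf twice. All these terminals have $\omega_t=4/d$, so Proposition 4.2 applies. Shortest paths through the resulting sets complete an induced subdivision of $K_h$. ∎

### 4.4. Proof of Proposition 1.3

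Take a prime $q$ with $d\le q\le(1+o(1))d$, and a set $S\subseteq\mathbb F_q$ of size $d$. The graph has *points* $(x,y)\in S\times\mathbb F_q$ and *lines* $[a,b]\in S\times\mathbb F_q$, adjacent when $y+b=ax$. It is $d$-regular, bipartite and $C_4$-free, and it is symmetric in points and lines. We view its vertices as points and lines of the plane $\mathbb F_q^2$.

Suppose $T$ is an induced subdivision of $K_{d+1}$. Every neighbour of a branch vertex belongs to $T$. By symmetry, assume that the set $P$ of branch points has size at least $(d+1)/2$. Call a point of $T$ *inner* if it is not in $P$. Call a pair from $P$ *direct* if its subdivided edge has length two. The subdivided edge of any other pair contains an inner point.

First we show that there are $O(d)$ inner points. The number $\ell$ of lines in $T$ is at least $\binom{|P|}2\ge d^2/10$. Let $r(z)$ count those through $z\in\mathbb F_q^2$. Then $\sum_zr(z)=q\ell$ and $\sum_zr(z)(r(z)-1)\le\ell^2$, so
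$$\sum_z(r(z)-\ell/q)^2\le q\ell.$$
Since $T$ is induced, inner points have $r(z)=2$. So there are at most $q\ell/(\ell/q-2)^2=O(d)$ of them.

Next, some inner point exists. Otherwise all pairs are direct, so the points of $P$ have distinct first coordinates and $|P|\le d$. Then some line is a branch vertex, and all its neighbours lie in $P$. No two of these form a direct pair, a contradiction.

Fix an inner point $z$. Any line of the graph through $z$ and a point of $P$ belongs to $T$, so there are at most two such lines. Exactly $q+1-d$ lines of the plane through $z$ are not vertices of the graph. Hence $P$ is covered by $q+3-d=o(d)$ lines through $z$. By convexity, at least
$$\frac{|P|^2}{2(q+3-d)}-\frac{|P|}2$$
pairs from $P$ are collinear with $z$, and this quantity divided by $d$ tends to infinity. None of these pairs is direct, since the middle vertex would have three neighbours in $T$. Each therefore supplies its own inner point, contradicting the bound $O(d)$. ∎
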